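\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G_\infty}
\newcommand{\B}{\mathcal B_\infty}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Construction of Extended States for the\\ Quasi-periodic Schr\"odinger Operator in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
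\maketitle

\begin{abstract}
Karpeshina and Shterenberg showed that, for a class of quasi-periodic potentials in the plane, the absolutely continuous spectrum of $-\Delta+V$ contains a semiaxis, and that at every high energy there are nearly plane waves in most directions. We give a short proof of their theorem under the same assumptions. The geometry of resonant clusters is not needed. A single lemma, based on Cartan's estimate and an absorbing potential, passes from one scale to the next and uses only the number of resonant sites.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the operator $H=-\Delta+V$ in $L_2(\R^2)$ with a real potential
\begin{equation}\label{V}
V(x)=\sum_{s\in S}V_se^{ip_s\cdot x},\qquad p_s=2\pi(s'+\alpha s''),\quad s=(s',s'')\in\Z^2\times\Z^2 .
\end{equation}
Here $\alpha$ is irrational, $S$ is finite and $0\notin S$. We impose the conditions of \cite{KS} on $\alpha$ and $S$. They are recalled as (I) and (II) in Section \ref{S:prelim}.

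In one dimension the high energy spectrum of such operators is absolutely continuous, but typically has a dense set of gaps \cite{DS,E}. In two dimensions the gaps are expected to disappear. This Bethe--Sommerfeld property was proved for periodic potentials in \cite{PS}, for limit-periodic ones in \cite{KL}, and for \eqref{V} in the memoir \cite{KS}, which followed the polyharmonic case \cite{KS0}. Karpeshina, Parnovski and Shterenberg \cite{KPS} treat all dimensions and almost all frequency vectors, which does not cover the prescribed frequencies in \eqref{V}. We know of no other proof of the following theorem of \cite{KS}.

\begin{theorem}\label{main}
Assume {\rm(I)} and {\rm(II)}, and let $0<\eps\le1/100$. There are a number $\lambda_*$, a closed nowhere dense set $\G\subset\R^2$ and a continuous function $\lambda_\infty:\G\to[\lambda_*,\infty)$ with the following properties.
\begin{enumerate}
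\item The spectrum of $H$ contains $[\lambda_*,\infty)$.
\item For each $\xi\in\G$ the equation $H\Psi=\lambda_\infty(\xi)\Psi$ has a solution
\[
\Psi_\infty(\xi,x)=e^{i\xi\cdot x}\Big(1+\sum_{n\in\Z^4\setminus\{0\}}\psi_\xi(n)e^{ip_n\cdot x}\Big),\qquad \sum_{n\ne0}|\psi_\xi(n)|=O(|\xi|^{-1+\eps}).
\]
Moreover, $\lambda_\infty(\xi)=|\xi|^2+O(|\xi|^{-2+2\eps})$ and $\mes\{\xi\in\G:|\xi|<R\}=\pi R^2(1+O(R^{-\eps}))$.
\item For every $\lambda\ge\lambda_*$ the isoenergetic set is a distorted circle with holes:
\[
\{\xi\in\G:\lambda_\infty(\xi)=\lambda\}=\{\kap_\infty(\lambda,\nu)\nu:\ \nu\in\B(\lambda)\}.
\]
Here $\B(\lambda)$ is a closed nowhere dense subset of the unit circle, and
\[
\mes\B(\lambda)=2\pi+O(\lambda^{-\eps/2}),\qquad \kap_\infty(\lambda,\nu)=\lambda^{1/2}+O(\lambda^{-3/2+\eps}).
\]
The angular derivative of $\kap_\infty$ along $\B(\lambda)$ exists at non-isolated points and is $O(\lambda^{-3(1-\eps)/2})$.
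\item The branch of the spectrum formed by the functions $\Psi_\infty$ is absolutely continuous. More precisely, put $\psi_\xi(0)=1$. Then
\begin{equation}\label{U}
\mathcal Uf=\frac1{2\pi}\int_{\G}f(\xi)\,\frac{\Psi_\infty(\xi,\cdot)}{\|\psi_\xi\|_{\ell^2}}\,d\xi
\end{equation}
extends to an isometry of $L_2(\G)$ onto a subspace reducing $H$, and it carries multiplication by $\lambda_\infty$ to $H$. The spectrum of $H$ in this subspace is purely absolutely continuous and equals $[\lambda_*,\infty)$.
\end{enumerate}
\end{theorem}

The choice $\eps=40\mu\delta$, in the notation of \cite{KS}, gives the estimates derived there or slightly better ones.

As in \cite{KS}, we fix the energy and run a multiscale analysis for a matrix on $\Z^4$ that depends on the momentum $\xi$. Most of the work in \cite{KS} goes into arranging the resonant sites in clusters of several types and estimating the resolvent near each type. Three devices allow us to omit this.

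First, nonresonance is expressed by an a priori inequality without boundary conditions. When a matrix has to be inverted, we add an imaginary potential at the boundary and at the resonant sites. This creates no new resonances, so only cubes are needed and their boundaries may lie anywhere.

Second, Cartan's estimate gives the decay of the Green's function as well as its norm. Indeed, the numerator of the Green's function is analytic in a parameter and is small for half of the parameter values, so it is small for all of them. Hence the positions of the resonant sites are irrelevant (Theorem \ref{step}).

Third, $\G$ is defined by the existence of an eigenvector with a few explicit properties. The regularity of $\lambda_\infty$ and the absolute continuity then follow from exact identities, without another limiting procedure.

Much is borrowed. The combination of a large deviation estimate, a sublinear count and Cartan's estimate is due to Bourgain, Goldstein and Schlag \cite{BGS}. There, and in the streamlined version of Liu \cite{L}, decay requires a separate geometric argument. Cartan's estimate and monotonicity at the first step are also used in \cite{KPS}. Segments in semi-algebraic resonant sets play a related role in \cite{BK}, and a multiscale analysis for fixed frequencies and a scalar phase is given in \cite{CSZ}. From \cite{KS} we take the periodic model operator, the comparison of chords with tangents, and the separate treatment of very short vectors $p_n$. The exponent $2/3$ in the count goes back to Jarn\'\i k \cite{J}, and we obtain it by Solymosi's method of consecutive differences \cite{So}. The use of complex momenta to exclude flat bands is due to Thomas \cite{T}. The link between a priori inequalities and absorbing potentials is familiar in control theory, see \cite{BZ}. Section \ref{S:ac} is a duality argument in the spirit of \cite{GJLS}. Apart from textbook facts, we quote only Cartan's estimate and B\'ezout's theorem.

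Section \ref{S:prelim} contains the passage to a larger scale, Section \ref{S:I} the first two scales, and Section \ref{S:lattice} the count. The induction is carried out in Section \ref{S:ind}. Statements 2 and 3 are proved in Section \ref{S:iso}, and statements 1 and 4 in Section \ref{S:ac}. One lemma on the model operator is deferred to the Appendix.

\section{Preliminary Remarks}\label{S:prelim}
\subsection{Assumptions and Notation}
For integer vectors, $|n|$ is the maximum norm. We assume the following.
\begin{itemize}
\item[(I)] If $s_1,s_2\in S$ and $p_{s_1}$, $p_{s_2}$ are collinear, then their ratio is rational.
\item[(II)] There are $c,\mu>0$ such that for $l\in\Z^3$ the number $l_0+l_1\alpha+l_2\alpha^2$ is either zero or at least $c|l|^{-\mu/2}$ in modulus.
\end{itemize}
These are conditions 2 and 4 of \cite[Section 2]{KS}. Condition 3 there follows from (II). The map $n\mapsto p_n$ is injective, and by (II),
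\begin{equation}\label{dioph}
\text{for }|n|,|m|\le 2N,\text{ each coordinate of }p_n,\text{ and }\det(p_n,p_m),\text{ is }0\text{ or has modulus}\ge cN^{-\mu}.
\end{equation}
Put $\Lambda_N=\{n\in\Z^4:|n|\le N\}$ and $v=1+\sum|V_s|$. Fix $Q\ge1$ with $S\subset\Lambda_Q$, and put $V_n=0$ for $n\notin S$. Constants $C,c$ and thresholds for the word ``large'' depend only on $V$ and $\eps$.

Until Section \ref{S:iso}, a large energy $\lambda=k^2$ is fixed, and $o(1)$ refers to $k\to\infty$ uniformly in everything else. For $\xi\in\C^2$ write $\xi^2=\xi_1^2+\xi_2^2$ and
\[
d_n(\xi)=(\xi+p_n)^2-k^2,\qquad (A(\xi)u)(n)=d_n(\xi)u(n)+\sum_{s\in S}V_su(n-s).
\]
This is the action of $H-\lambda$ on the coefficients of $\sum u(n)e^{i(\xi+p_n)\cdot x}$. For real $\xi$ the matrix is Hermitian. Replacing $\xi$ by $\xi+p_m$ amounts to a shift of $\Z^4$ by $m$. We write $A_\Lambda$ for the restriction of the matrix to $\Lambda\subset\Z^4$, $\chi_\Lambda$ for the indicator of $\Lambda$, and $e_n$ for the basis vectors. Unmarked norms are $\ell^2$ norms. A holomorphic map is called \emph{real} if it is real on the real axis.

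\subsection{Regular Points}
\begin{definition}
For $N\ge Q$ let $\beta_N(\xi)$ be the least $\beta$ such that, for all $u:\Z^4\to\C$,
\[
|u(0)|\le\beta\|u\|_{N,\xi},\qquad \|u\|_{N,\xi}:=\max_{\Lambda_N}|u|+e^N\max_{\Lambda_{N-Q}}|A(\xi)u|.
\]
The point $\xi$ is \emph{$N$-regular} if $\beta_N(\xi)\le1/2$, and \emph{strongly $N$-regular} if $\beta_N(\xi)\le N^{-4}$. A site $n$ has one of these properties \emph{at $\xi$} if $\xi+p_n$ has it.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $\beta_N(\xi)$ is nonincreasing in $N$, and $\beta_N(\xi)\le v/|d_0(\xi)|$.
\item[(b)] If $|d_n(\xi')-d_n(\xi)|\le e^{-N}$ on $\Lambda_N$, then $\beta_N(\xi')\le2\beta_N(\xi)$.
\item[(c)] If all sites of $\Lambda_L$ are $b$-regular at $\xi$, then for every $u$
\[
|u(0)|\le2^{-\lfloor L/b\rfloor}\max_{\Lambda_L}|u|+e^b\max_{\Lambda_L}|A(\xi)u|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
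The norm increases with $N$, and the formula for $(Au)(0)$ gives the bound in (a). In (b) we have $\|u\|_{N,\xi}\le2\|u\|_{N,\xi'}$. For (c), apply the definition at $0$, then at the site where the resulting maximum of $|u|$ is attained, and so on, $\lfloor L/b\rfloor$ times.
\end{proof}

\begin{lemma}\label{absorb}
Let $\xi$ be real, $Y\subset\Lambda\subset\Z^4$ and $1\le\#\Lambda\le e^a/10$. Suppose that each $n\in\Lambda\setminus Y$ either satisfies $|d_n(\xi)|\ge2v$, or is $a'$-regular at $\xi$ for some $a'\le a$ with $n+\Lambda_{a'}\subset\Lambda$. Then
\[
\|(A_\Lambda(\xi')+i\chi_Y)^{-1}\|\le e^{3a}
\]
for all $\xi'\in\C^2$ such that $|d_n(\xi')-d_n(\xi)|\le e^{-3a}$ on $\Lambda$.
\end{lemma}
\begin{proof}
It suffices to show that $f=(A_\Lambda(\xi)+i\chi_Y)u$ has norm greater than $2e^{-3a}$ whenever $\|u\|=1$. Suppose not. Then $\|\chi_Yu\|^2=\operatorname{Im}\langle f,u\rangle\le2e^{-3a}$, so $\|\chi_Yu\|$ and $\|A_\Lambda u\|$ are at most $3e^{-3a/2}$. Extend $u$ by zero and let $|u|$ be maximal at $n$. If $n\in Y$, then $|u(n)|\le\|\chi_Yu\|$. Otherwise the hypothesis gives $|u(n)|\le e^a\|A_\Lambda u\|$. In both cases $|u(n)|\le3e^{-a/2}$, so $\|u\|^2\le9/10$, a contradiction.
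\end{proof}

\subsection{Passage to a Larger Scale}
Cartan's estimate \cite[Lecture 11]{Le} reads as follows. If $g$ is holomorphic for $|z|\le2eR$ and $g(0)=1$, then $\log|g|\ge-\log(15e^3/\eta)\log\max|g|$ in $|z|\le R$, outside discs whose radii sum to at most $\eta R$. Taking $R=2$ and $g=f(t_*+\cdot)/f(t_*)$, we get the form we need. If $f$ is holomorphic and $|f|\le1$ for $|t|\le12$, and $|t_*|\le1$, then
\begin{equation}\label{cartan}
\mes\{t\in[-1,1]:|f(t)|<|f(t_*)|^M\}\le C_0e^{-M}\qquad(M\ge1),
\end{equation}
where $C_0$ is absolute. Put $\eta(N)=\exp(-N^{1/5})$.

\begin{theorem}\label{step}
Let $N$ be large and $5\log N\le a\le b\le N^{1/100}$. Let $\gamma:\{|t|\le12\}\to\C^2$ be real and holomorphic. Suppose that
\begin{enumerate}
\item[(i)] $|d_n(\gamma(t))-d_n(\gamma(0))|\le e^{-3a}$ for $n\in\Lambda_N$, $|t|\le12$;
\item[(ii)] at most $N^{3/4}$ sites of $\Lambda_N$ fail to be $a$-regular at $\gamma(0)$;
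\item[(iii)] for $t$ in a set $\mathcal T\subset[-1,1]$ of measure at least $1$, all sites of $\Lambda_N$ are $b$-regular at $\gamma(t)$.
\end{enumerate}
Then $\gamma(t)$ is strongly $N$-regular for all $t\in[-1,1]$ outside a set of measure $\eta(N)^2$.
\end{theorem}
\begin{proof}
Let $\Lambda=\Lambda_{N-Q}$ and $Y=\Lambda\setminus\Lambda_{N/2}$. Let $X$ consist of the sites of $\Lambda_{N/2}$ that are not $a$-regular at $\gamma(0)$. Put
\[
T(t)=A_\Lambda(\gamma(t))+i\chi_Y,\qquad T_1(t)=T(t)+i\chi_X .
\]
By Lemma \ref{absorb}, $\|T_1^{-1}\|\le e^{3b}$ in the whole disc and $\|T^{-1}\|\le e^{3b}$ on $\mathcal T$.

The matrix $B=TT_1^{-1}=1-i\chi_XT_1^{-1}$ has norm at most $e^{4b}$. At most $\#X$ of its singular values exceed $1$. On $\mathcal T$ the same holds for $B^{-1}=1+i\chi_XT^{-1}$. Put $K=\exp(7bN^{3/4})\le\exp(7N^{0.76})$. The functions $D=\det B$ and $G=T_1^{-1}\adj B$ are then holomorphic in the disc, and
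\[
T^{-1}=G/D,\qquad |D|,\|G\|\le K\ \text{ in the disc},\qquad |D|\ge K^{-1}\ \text{ on }\mathcal T.
\]

Let $m\in Y$ and $t\in\mathcal T$. The vector $u=T^{-1}e_m$ satisfies $Au=0$ on $\Lambda_{N/2}$. By Lemma \ref{basic}(c), $|T^{-1}(0,m)|\le e^{3b}2^{-\lfloor N/2b\rfloor}$, and therefore $|G(0,m)|\le K\exp(-N^{0.99}/4)$. Apply \eqref{cartan} to $f=G(0,m)/K$, with a fixed $M$ such that $C_0e^{-M}<1$. The set in \eqref{cartan} cannot contain $\mathcal T$, so $|f(t_*)|^M\le\sup_{\mathcal T}|f|$ for every $|t_*|\le1$. Thus
\[
|G(0,m)|\le K\exp(-cN^{0.99})\quad\text{on all of }[-1,1],\qquad m\in Y.
\]

Next apply \eqref{cartan} to $D/K$, with $t_*\in\mathcal T$ and $M=N^{0.21}$. Outside a set of measure $C_0e^{-M}\le\eta(N)^2$ we get $|D|\ge K\exp(-14N^{0.97})$. For such $t$,
\[
\|T^{-1}\|\le\exp(N^{0.98}),\qquad |T^{-1}(0,m)|\le\exp(-N^{0.98})\quad(m\in Y).
\]
Finally, any $u$ satisfies $T(u|_\Lambda)=(Au)|_\Lambda+y$, where $y$ is supported in $Y$ and $|y|\le v\max_{\Lambda_N}|u|$. Hence
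\[
|u(0)|\le\#\Lambda\Big(e^{N^{0.98}}\max_\Lambda|Au|+ve^{-N^{0.98}}\max_{\Lambda_N}|u|\Big)\le N^{-4}\|u\|_{N,\gamma(t)}.\qedhere
\]
\end{proof}

\section{Step I}\label{S:I}
\subsection{Model Operator}
Let $\LL\subset\R^2$ be $\{0\}$ or a line through the origin. By (I), the sites $s\in S$ with $p_s\in\LL$ generate a cyclic group $\Sigma=\Z s_0$, possibly trivial. Only finitely many groups arise in this way. The model operator is $A_\CC$, where $\CC=\Sigma\cap\Lambda_{\log k}$. For real $\xi$, let $\rho(\xi)$ be the least modulus of an eigenvalue of $A_\CC(\xi)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{chain}
There are $c_0\in(0,1]$ and $C$, depending only on $V$, with the following property. For $0<\delta\le1/C$, the set $\{\rho\le\delta\}$ meets every straight line in at most $C\log k$ intervals, each of length at most $C\delta^{c_0}$.
\end{lemma}

Put $\sigma=c_0/100$.

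\begin{lemma}\label{model}
Let $\xi$ be real and $\sigma\log k\le a\le\frac25\log k$. Suppose that $\rho(\xi)\ge e^{-a/2}$, and that $|d_m(\xi)|\ge k^{1/2}$ for all $m\in\Lambda_a$ with $p_m\notin\LL$. Then $\xi$ is $a$-regular.
\end{lemma}
\begin{proof}
Let $\|u\|_{a,\xi}\le1$. If $|m|\le a-Q$ and $p_m\notin\LL$, then $|u(m)|\le vk^{-1/2}\le e^{-a}$. For $m\in\Sigma$ and $s\in S$, either $m-s\in\Sigma$ or $p_{m-s}\notin\LL$. Hence $|A_\Sigma u|\le ve^{-a}$ on $\Sigma\cap\Lambda_{a-2Q}$.

If $s_0\ne0$, then $d_{ls_0}$ is quadratic in $l$, so the $l$ with $|d_{ls_0}|\le a$ lie in two intervals of length $O(\sqrt a)$. Therefore, for some $L\in\{a/4,a/2,3a/4\}$, all $m\in\Sigma$ with $||m|-L|\le a/10$ satisfy $|d_m|>a$. For $s_0=0$ this is vacuously true. For these $m$,
\[
|u(m)|\le\frac va\Big(e^{-a}+\max_{m'\in\Sigma,\ |m'-m|\le Q}|u(m')|\Big).
\]
Iterating $\lfloor a/(10Q)\rfloor$ times, we get $|u(m)|\le e^{-a}$ for $m\in\Sigma$ with $||m|-L|\le Q$. So $y=\chi_{\Sigma\cap\Lambda_L}u$ satisfies $|A_\CC y|\le2ve^{-a}$ pointwise. Thus $|u(0)|\le\|y\|\le2v(\#\CC)^{1/2}e^{-a/2}\le1/2$.
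\end{proof}

\subsection{Scales and Nonresonant Directions}
Fix $\tau>0$ with $100(\mu+7)\tau\le\min(\eps,c_0\sigma)$, and put
\[
N_0=k^\tau,\qquad N_1=N_0^{10},\qquad N_j=(kN_{j-1})^{100}\ \ (j\ge2),\qquad R_j=N_j^4,\qquad \eta_j=\eta(N_j).
\]
We shall use without comment that $k$ and $N_{j+1}$ are bounded by a fixed power of $N_j$, and that $\eta_{j+1}\le\exp(-N_j^2)$.

Let $\nu_t=(\cos\frac tk,\sin\frac tk)$ and $\nu_t^\perp=(-\sin\frac tk,\cos\frac tk)$. Real $t$ are taken modulo $2\pi k$. Let $\Theta$ be the set of real $t$ for which $\nu=\nu_t$ satisfies
\begin{equation}\label{dir}
|\nu\cdot p_n|\ge k^{-\eps}|p_n|\,|n|^{-5}\qquad\text{for all }n\ne0 .
\end{equation}
Summing over $n$ gives $\mes\Theta\ge2\pi k(1-Ck^{-\eps})$. If $\nu$ satisfies \eqref{dir} and $\xi\in\C^2$, $|\xi-k\nu|\le k^{-2\eps}$, then $d_n(\xi)=2k\nu\cdot p_n+O(k^{1-2\eps}+|n|^2)$. By \eqref{dioph} and the choice of $\tau$, it follows that
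\begin{equation}\label{near}
|d_n(\xi)|\ge ck^{1-\eps}|n|^{-\mu-5}\ge k^{1/2},\qquad 0<|n|\le R_1 .
\end{equation}

\subsection{Estimates at the First Two Scales}
\begin{theorem}\label{first}
Let $N=N_0$ or $N=N_1$, and let $\gamma$, $I$ be of one of the following two kinds.
\begin{enumerate}
\item $\gamma$ is a straight line parametrized by arc length, and $I$ is an interval of length $1$.
\item $\gamma$ is real and holomorphic for $|t-t_0|\le k^{-3\eps}$, where it satisfies $\gamma(t)=p+k\nu_t+O(k^{-3/2})$. Here $t_0\in\Theta$, $p\in\R^2$, $|p|\ge k^{-3\eps}$, and $I=[t_0-k^{-4\eps},t_0+k^{-4\eps}]$.
\end{enumerate}
Then $\gamma(t)$ is strongly $N$-regular for $t\in I$ outside a set of measure $\eta(N)$.
\end{theorem}
\begin{proof}
Take $a=\sigma\log k$ and $b=\frac25\log k$, and note that $N^7\le k^\sigma$. Let $t_1\in I$ be such that $\xi=\gamma(t_1)$ is not strongly $N$-regular. Then $|d_0(\xi)|\le vN^4$, so $|\xi|=k+o(1)$. Put
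\[
\omega=\xi\cdot\gamma'(t_1),\qquad r=\frac{r_*}{N^2+|\omega|},
\]
where $r_*=k^{-4\sigma}$ for the first kind and $r_*=k^{-4\sigma-4\eps}$ for the second. Then $r_*\ge k^{-0.08}$ and $r\ge k^{-2}$. We shall verify the hypotheses of Theorem \ref{step} for $t\mapsto\gamma(t_1+rt)$. This suffices, since $O(k^2)$ intervals $[t_1-r,t_1+r]$ cover the exceptional set and $Ck^2\eta(N)^2\le\eta(N)$.

\emph{Hypothesis {\rm(i)}.} For $|t-t_1|\le12r$ we have $\gamma'=O(1)$ and $\gamma''=O(1/k)$, by Cauchy's inequalities for the second kind. Therefore
\begin{equation}\label{speed}
\frac d{dt}d_n(\gamma(t))=2\omega+O(N),\qquad |n|\le2N .
\end{equation}
So these entries vary by at most $Cr_*\le e^{-3a}$ in this disc.

\emph{Hypothesis {\rm(ii)}.} Let $\mathcal R=\{n\in\Lambda_{2N}:|d_n(\xi)|\le2k^{1/2}\}$. For $n\in\mathcal R$ we have $|\xi\cdot p_n|\le2k^{1/2}$. Hence $\det(p_n,p_m)=O(Nk^{-1/2})$ for $n,m\in\mathcal R$, and this determinant vanishes by \eqref{dioph}. So the span $\LL$ of $\{p_n:n\in\mathcal R\}$ is a line or $\{0\}$. We use the model operator associated with this $\LL$.

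Let $t$ be real with $|t-t_1|\le r$. Every site of $\Lambda_{2N}$ with $p_n\notin\LL$ has $|d_n(\gamma(t))|\ge k^{1/2}$, and so is regular at both scales $a$ and $b$. For the other sites of $\Lambda_N$, Lemma \ref{model} applies to $\gamma(t)+p_n$ as soon as $\rho$ is large enough there. In particular, a site of $\Lambda_N$ that is not $a$-regular at $\xi$ has $p_n\in\LL$ and $\rho(\xi+p_n)<k^{-\sigma/2}$. By Lemma \ref{chain} the corresponding points $\xi+p_n$ lie in $C\log k$ intervals of length $Ck^{-c_0\sigma/2}$. By \eqref{dioph} each interval contains at most one of them. This proves (ii).

\emph{Hypothesis {\rm(iii)}.} Since $e^{-b/2}=k^{-1/5}$, it is enough to show that for $n\in\Lambda_N$ with $p_n\in\LL$,
\begin{equation}\label{goal}
\mes\{t\in[t_1-r,t_1+r]:\rho(\gamma(t)+p_n)<k^{-1/5}\}\le rN^{-5}.
\end{equation}

If $|\omega|\ge N^2$, then by \eqref{speed} all eigenvalues of $A_\CC(\gamma(t)+p_n)$ are monotone, with speed at least $|\omega|\ge r_*/(2r)$. The measure is at most $4\,\#\CC\,k^{-1/5}r/r_*$, which gives \eqref{goal}.

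Now let $|\omega|<N^2$, so that $rN^{-5}\ge r_*k^{-\sigma}/2$. For the first kind, Lemma \ref{chain} bounds the measure by $Ck^{-20\sigma}\log k$, which is enough.

For the second kind, $\gamma'(t_1)=\nu_{t_0}^\perp+O(1/k)$, and therefore $\xi=\pm k\nu_{t_0}+O(N^2)$. Then $d_m(\xi)=\pm2k\nu_{t_0}\cdot p_m+O(N^4)$ on $\Lambda_{2N}$, and \eqref{dir} gives $\mathcal R=\{0\}$. So $n=0$ and $\rho=|d_0|$. If $\varphi$ is the angle between $p$ and $\nu_t$, then
\[
d_0(\gamma(t))=2k|p|\cos\varphi+|p|^2+O(k^{-1/2}).
\]
On the set in \eqref{goal} we thus have $\big|\cos\varphi+|p|/(2k)\big|\le k^{-6/5}/|p|$. If $|p|\le k$, this keeps $|\sin\varphi|$ away from zero, and the measure in $t$ is at most $Ck^{-1/5}/|p|\le Ck^{-0.17}$. If $|p|>k$, the measure is at most $Ck(k^{-11/5})^{1/2}=Ck^{-0.1}$. Both bounds are below $k^{-0.09}/2\le r_*k^{-\sigma}/2$.
\end{proof}

\section{Preparation for Induction. The Quasiperiodic Lattice}\label{S:lattice}
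\begin{lemma}\label{count}
Let $a$ and $N$ be large. Suppose that every segment of length $N^{-\mu-1}$ in $\R^2$ contains a strongly $a$-regular point. Then for every $\xi\in\R^2$, at most $a^{18}(kN)^{2/3}$ sites of $\Lambda_N$ fail to be $a$-regular at $\xi$.
\end{lemma}
\begin{proof}
\emph{An algebraic description.} For $z=(x,y)\in\R^2$ let $\mathcal M(z)$ be the matrix of the positive definite form
\[
\sum_{\Lambda_a}|u|^2+e^{2a}\sum_{\Lambda_{a-Q}}|A(z)u|^2 .
\]
Its entries are polynomials in $z$ of degree at most $4$. The best constant in the bound of $|u(0)|$ by the square root of this form is $\tilde\beta=(\mathcal M^{-1})_{00}^{1/2}$. Comparing norms gives $\tilde\beta/\sqrt2\le\beta_a\le(2a+1)^2\tilde\beta$. So the set $\mathcal S=\{\tilde\beta\ge a^{-3}\}$ contains every point that is not $a$-regular, and no strongly $a$-regular point. By Cramer's rule, $\mathcal S=\{P\ge0\}$ for a real polynomial $P$ of degree at most $D=4\,\#\Lambda_a$.

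By hypothesis, $\mathcal S$ meets each line in at most $D$ intervals, each shorter than $N^{-\mu-1}$. Call $z=\xi+p_n$, $n\in\Lambda_N$, \emph{marked} if it is not $a$-regular. Marked points lie in $\mathcal S$ and satisfy $|z|\le2k$. By \eqref{dioph}, nonzero differences of their coordinates exceed $N^{-\mu-1}$. In particular, a vertical line contains at most $D$ marked points.

Consider the square-free part of $P$ as a polynomial in $y$. Its leading coefficient and discriminant vanish at $O(D^2)$ values of $x$. Between these values, the real roots are at most $D$ disjoint analytic graphs. Therefore $\mathcal S$ is covered by $O(D^2)$ vertical lines and $O(D^3)$ cells
\[
\{x\in J,\ f(x)\le y\le g(x)\}\subset\mathcal S,
\]
where $J$ is an interval and $f\le g$ are two of these graphs, possibly equal. Fix a cell. Its marked points have distinct abscissas. List them as $z_i=(x_i,y_i)$ with $x_0<\dots<x_m$, and assume $m\ge1$.

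\emph{Each vector occurs at most $2D^2$ times as $z_{i+1}-z_i$.} The chord $[z_i,z_{i+1}]$ is too long to lie in $\mathcal S$, so it leaves the cell, say above $g$. Then $g$ is not affine, and $g'$ equals the slope $s$ of the chord somewhere in $(x_i,x_{i+1})$. Let $P_1$ be the irreducible factor of $P$ that vanishes on the graph of $g$. At the point just found, $P_1=0$ and $\partial_xP_1+s\partial_yP_1=0$. The second polynomial is not identically zero, since $g$ is not affine, and it has lower degree than $P_1$. So the two are coprime, and by B\'ezout's theorem they have at most $D^2$ common zeros. The same argument applies to $f$.

\emph{Each horizontal line meets at most $2D$ chords.} If it meets the $i$-th chord, then by connectedness it meets the cell at some $x\in[x_i,x_{i+1}]$. Its intersection with $\mathcal S$ consists of at most $D$ intervals. The projection of each contains at most one $x_i$, and so meets at most two of the intervals $[x_i,x_{i+1}]$.

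\emph{The count.} Let $\mathcal A_L=\{2\pi(l+\alpha l'):l,l'\in\Z,\ |l'|\le L\}$. For $d\in\mathcal A_{2N}$ put $\rk d=\#(\mathcal A_{2N}\cap[0,|d|))$. This number determines $|d|$. The interval $[x_i,x_{i+1})$ contains at least $\rk(x_{i+1}-x_i)$ points of $\xi_1+\mathcal A_{3N}$, while $[-2k,2k]$ contains $O(kN)$ such points. The same holds for the ordinates, where the intervals overlap at most $2D$ times. Hence
\[
\sum_{i<m}\big(\rk(x_{i+1}-x_i)+\rk(y_{i+1}-y_i)\big)\le Z:=CDkN .
\]
Each term is at least $1$, so $m\le Z$. At least half of the terms are at most $2Z/m$, and these involve at most $2(3Z/m)^2$ different vectors $z_{i+1}-z_i$. Thus $m/2\le36D^2Z^2/m^2$, that is, $m\le CD^{4/3}(kN)^{2/3}$. Summing over the cells and vertical lines gives $CD^{13/3}(kN)^{2/3}\le a^{18}(kN)^{2/3}$.
\end{proof}

\section{Induction}\label{S:ind}
\subsection{Estimates on Straight Lines}
\begin{theorem}\label{lines}
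For every $j\ge0$, the points of a unit segment that are not strongly $N_j$-regular form a set of length at most $\eta_j$. For $j\ge2$ and every $\xi\in\R^2$, at most $N_j^{3/4}$ sites of $\Lambda_{N_j}$ fail to be $N_{j-2}$-regular at $\xi$.
\end{theorem}
\begin{proof}
For $j=0,1$ this is Theorem \ref{first}. Let $j\ge2$ and $(a,b,N)=(N_{j-2},N_{j-1},N_j)$. Since $\eta_{j-2}<N^{-\mu-1}$, Lemma \ref{count} applies. It gives the second assertion, because $a^{18}k^{2/3}\le(kb)^2=N^{1/50}$.

If the segment contains a point with $|\xi|\ge N^3$, then all its points are strongly $N$-regular by Lemma \ref{basic}(a). Otherwise cover it by at most $e^{4a}$ intervals of length $2r$, where $r=e^{-4a}$, and apply Theorem \ref{step} to each after rescaling. Hypothesis (i) holds since $CrN^3\le e^{-3a}$, and (ii) has just been proved. Hypothesis (iii) follows from the case $j-1$, since $\#\Lambda_N\,\eta_{j-1}\le r$. The total exceptional length is at most $\eta_j^2$.
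\end{proof}

\subsection{Approximate Isoenergetic Curves}
Let $T_j(\xi)$ be the restriction of $A(\xi)+i\chi_{\{|n|>R_j/2\}}$ to $\Lambda_{R_j}\setminus\{0\}$. Put $\psi_j(\xi)=e_0-T_j(\xi)^{-1}(V_n)_n$, extended by zero. Then
\begin{equation}\label{psij}
\psi_j(0)=1,\qquad A\psi_j=0\ \text{ for }0<|n|\le R_j/2,\qquad (A\psi_j)(0)=d_0+\tilde w_j,
\end{equation}
where $\tilde w_j=\sum_sV_s\psi_j(-s)$. Define the rational functions
\[
w_j(\xi)=\tfrac12\Big(\tilde w_j(\xi)+\overline{\tilde w_j(\bar\xi)}\Big),\qquad F_j=d_0+w_j,\qquad w_{-1}=0 .
\]
For real $\xi$, $F_j$ is the real part of $(A\psi_j)(0)$. Put
\[
r_0=k^{-2\eps},\quad r_1=\frac{r_0}{100},\quad r_j=e^{-4N_{j-2}}\ \ (j\ge2);\qquad \delta_0=k^{-3/2},\quad\delta_j=e^{-N_{j-1}^2/3}\ \ (j\ge1).
\]
We define curves $\gamma_j(t)=\kap_j(t)\nu_t$ and sets $\Theta_j$ recursively. Let $\kap_{-1}=k$ and $\Theta_0=\Theta_1=\Theta$. Let $\kap_j(t)$ be the root of $F_j(\kap\nu_t)=0$ in the disc $|\kap-\kap_{j-1}(t)|\le r_j/10$. For $j\ge2$ let
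\begin{equation}\label{Theta}
\Theta_j=\{t\in\Theta_{j-1}:\ \text{all sites }R_{j-1}<|n|\le R_j\text{ are strongly }N_{j-2}\text{-regular at }\gamma_{j-2}(t)\}.
\end{equation}
The next lemma shows that these definitions make sense. For $t_0\in\Theta_j$, let $U_j$ and $U_j'$ be the closed balls in $\C^2$ with centre $\gamma_{j-1}(t_0)$ and radii $r_j$ and $r_j/2$.

\begin{lemma}\label{curve}
Let $t_0\in\Theta_j$.
\begin{enumerate}
\item For $\xi\in U_j$, estimate \eqref{near} holds, and each site with $R_1<|n|\le R_j$ is regular at a scale not exceeding $\min(N_{j-2},|n|^{1/4})$.
\item The vector $\psi_j$ is holomorphic in $U_j$, and $|\psi_j(n)|\le2e^{-\sqrt{|n|}}$ for $|n|\le N_j^3$. The first and second derivatives of $w_j$ are $o(1)$ in $U_j'$.
\item For complex $|t-t_0|\le r_j/10$ the root $\kap_j(t)$ exists and is unique. It is real and holomorphic, and $|\gamma_j-\gamma_{j-1}|\le\delta_j$. For $|t-t_0|\le r_j/20$ we have $\gamma_j'=\nu_{t_0}^\perp+o(1)$.
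\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $j$. Statement 3 for smaller indices gives $U_i\subset U_{i-1}'$ for $1\le i\le j$.

1. Estimate \eqref{near} holds in $U_0$. Let $R_{i-1}<|n|\le R_i$ with $2\le i\le j$. For $\xi\in U_j$ we have $|\xi-\gamma_{i-2}(t_0)|\le r_i+\delta_{i-1}\le2e^{-4N_{i-2}}$. By \eqref{Theta} and Lemma \ref{basic}(b), the site $n$ is $N_{i-2}$-regular at $\xi$. Also $N_{i-2}\le R_{i-1}^{1/4}$.

2. In $U_j$ we have $\|T_j^{-1}\|\le1$ for $j\le1$, by \eqref{near}. For $j\ge2$ we have $\|T_j^{-1}\|\le e^{3N_{j-2}}$, by statement 1 and Lemma \ref{absorb} applied at the centre of $U_j$.

We claim that if $R_0/4\le L\le R_j$ and $A(\xi)u=0$ for $0<|n|\le2L$, then on $\Lambda_{2L}$
\begin{equation}\label{maxp}
|u(n)|\le\Omega(n):=e^{-\sqrt{|n|}}|u(0)|+e^{\sqrt{|n|}-\sqrt L}\max_{\Lambda_{2L}}|u| .
\end{equation}
Otherwise $|u|/\Omega$ attains a maximum greater than $1$, necessarily at a site $0<|n|<L$. If $|n|\le R_1$, then $|u(n)|\le vk^{-1/2}\max_{n+\Lambda_Q}|u|$, while $\Omega\le C\Omega(n)$ on $n+\Lambda_Q$. If $|n|>R_1$, then $|u(n)|$ is at most half the maximum of $|u|$ on the cube of radius $|n|^{1/4}$ about $n$, while $\Omega\le(1+o(1))\Omega(n)$ on that cube. Both cases contradict maximality.

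Apply \eqref{maxp} to $\psi_j$ with $L=R_j/4$. Here $\sqrt L=N_j^2/2$ and $\max|\psi_j|\le e^{N_j}$, so we get the stated bound on $\psi_j$. For $j\ge1$ apply \eqref{maxp} to $\psi_j-\psi_{j-1}$ with $L=R_{j-1}/4$. This vector vanishes at $0$ and is bounded by $e^{N_{j-1}}$, so
\[
|w_j-w_{j-1}|\le\delta_j\quad\text{in }U_j .
\]
Also $|w_0|\le Ck^{-1+\eps}$ in $U_0$, by \eqref{near} and the equations \eqref{psij} at the sites of $S$. By Cauchy's inequalities, the derivatives of $w_j$ of orders one and two in $U_j'$ are at most $Ck^{-1+5\eps}+C\sum_{i\ge1}\delta_ir_i^{-2}=o(1)$.

3. For the stated $t$ and $|\kap-\kap_{j-1}(t)|\le r_j/10$, the point $\kap\nu_t$ lies in $U_j'$. So the map $\kap\mapsto\kap-F_j(\kap\nu_t)/(2k)$ has derivative $o(1)$ in this disc. Since $F_{j-1}(\gamma_{j-1})=0$, it moves the centre by $|w_j-w_{j-1}|/(2k)\le\delta_j/8$. It is therefore a contraction of the disc. Its fixed point is real and holomorphic in $t$, and lies within $\delta_j/4$ of the centre. The last assertion follows from Cauchy's inequalities, since $\sum\delta_i/r_i=o(1)$.
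\end{proof}

By uniqueness, $\gamma_j(t)$ does not depend on the choice of $t_0$. The sets $\Theta_j$ are closed.

\subsection{Estimates on Translates of the Curves}
For $t_0\in\Theta_j$ put $I_j=[t_0-r_j^2,t_0+r_j^2]$.

\begin{theorem}\label{arcs}
Let $t_0\in\Theta_j$, and let $p\in\R^2$ satisfy $|p+p_m|\ge\eta_j$ for all $|m|\le2N_j$. Then $\gamma_j(t)+p$ is strongly $N_j$-regular for $t\in I_j$ outside a set of measure $\eta_j$.
\end{theorem}
\begin{proof}
We use induction on $j$ and write $N=N_j$.

\emph{Case 1: $q=p+p_m$ satisfies $|q|\le r_j/10$ for some $|m|\le2N$.} For $t\in I_j$, both $\gamma_j(t)$ and $\xi=\gamma_j(t)+q$ lie in $U_j'$. Since $F_j(\gamma_j)=0$,
\[
h(t):=F_j(\xi)=2\gamma_j\cdot q+|q|^2+w_j(\gamma_j+q)-w_j(\gamma_j).
\]
By Lemma \ref{curve}, $h=2k\nu_{t_0}\cdot q+o(|q|)$ and $h'=2\nu_{t_0}^\perp\cdot q+o(|q|)$. So either $|h|\ge|q|$ throughout $I_j$, or $|h'|\ge|q|$ throughout $I_j$. As $|q|\ge\eta_j$, we have $|h|\ge\eta_j^3$ outside a set of measure $\eta_j$.

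Fix such a $t$. Let $L=\sqrt N$ and $\phi=\chi_{\Lambda_L}\psi_j(\xi)$. By \eqref{psij} and Lemma \ref{curve}, $A(\xi)\phi=\zeta e_0+y$, where $|\zeta|\ge\eta_j^3$, $y$ is supported in $\Lambda_{L+Q}$, and $\|y\|_{\ell^1}\le\exp(-N^{1/4}/2)$. The identity $\langle Au,\phi\rangle=\langle u,A\phi\rangle$ gives, for every $u$,
\[
|u(0)|\le e^{3N^{1/5}}\Big(C\max_{\Lambda_L}|Au|+e^{-N^{1/4}/2}\max_{\Lambda_{L+Q}}|u|\Big).
\]
So the site $0$ is $2\sqrt N$-regular at $\xi$. All other sites of $\Lambda_{3N}$ are $2\sqrt N$-regular by statement 1 of Lemma \ref{curve}. Now apply Lemma \ref{basic}(c) on the cube of radius $N-Q$ about $-m$. It shows that $\gamma_j(t)+p=\xi-p_m$ is strongly $N$-regular.

\emph{Case 2: $|p+p_m|>r_j/10$ for all $|m|\le2N$.} For $j\le1$ the result follows from Theorem \ref{first}. Let $j\ge2$. By Lemma \ref{basic}(a) we may assume $|p|\le N^3$. Apply Theorem \ref{step} to $t\mapsto\gamma_j(t_0+r_j^2t)+p$ with $a=N_{j-2}$ and $b=N_{j-1}$. Hypothesis (i) holds since $CN^3r_j^2\le e^{-3a}$, and (ii) holds by Theorem \ref{lines}.

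To check (iii), let $n\in\Lambda_N$. Since $r_j/10\ge\eta_{j-1}$, the vector $p+p_n$ satisfies the hypothesis of the present theorem for $j-1$. So $\gamma_{j-1}(t)+p+p_n$ is strongly $b$-regular for $t\in I_j$ outside a set of measure $\eta_{j-1}$. As $|\gamma_j-\gamma_{j-1}|\le e^{-b^2/3}$, Lemma \ref{basic}(b) shows that $\gamma_j(t)+p+p_n$ is $b$-regular for these $t$. Finally, $\#\Lambda_N\,\eta_{j-1}\le r_j^2$, so (iii) holds.
\end{proof}

\begin{corollary}\label{measure}
The set $\Theta_\infty=\bigcap_j\Theta_j$ has measure at least $2\pi k(1-Ck^{-\eps})$.
\end{corollary}
\begin{proof}
Let $j\ge0$ and $R_{j+1}<|n|\le R_{j+2}$. By \eqref{dioph}, $p=p_n$ satisfies the hypothesis of Theorem \ref{arcs}. The set $\Theta_j$ is covered by $Ckr_j^{-2}$ intervals $I_j$. Hence
\[
\mes(\Theta_{j+1}\setminus\Theta_{j+2})\le Ckr_j^{-2}R_{j+2}^4\,\eta_j\le\eta_j^{1/2},
\]
and $\sum_j\eta_j^{1/2}=o(1)$.
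\end{proof}

\section{Isoenergetic Sets. Generalized Eigenfunctions of $H$}\label{S:iso}
\subsection{The Limit Set}
From now on the energy varies. Fix a large $\lambda_*$.

\begin{definition}
$\G$ is the set of $\xi\in\R^2\setminus\{0\}$ for which there are $\lambda=k^2\ge\lambda_*$ and $\psi$ such that, at the energy $\lambda$,
\begin{itemize}
\item[(G1)] $\nu=\xi/|\xi|$ satisfies \eqref{dir};
\item[(G2)] $A(\xi)\psi=0$, $\psi(0)=1$ and $|\psi(n)|\le2e^{-\sqrt{|n|}}$;
\item[(G3)] every site $n\ne0$ is $(Q+|n|)$-regular at $\xi$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exist}
For every $\lambda\ge\lambda_*$ and $t\in\Theta_\infty$, the point $\xi=\lim\gamma_j(t)$ satisfies {\rm(G1)--(G3)} at the energy $\lambda$, and $\xi/|\xi|=\nu_t$.
\end{lemma}
\begin{proof}
Take $t_0=t$ in Lemma \ref{curve}. The limit exists, has direction $\nu_t$ and lies in every $U_j'$. This gives (G1) and (G3). Also $|F_j(\xi)|\le Ck|\xi-\gamma_j(t)|\to0$. A subsequence of $\psi_j(\xi)$ converges pointwise to a vector $\psi$ with $\psi(0)=1$ and $|\psi(n)|\le2e^{-\sqrt{|n|}}$. By \eqref{psij}, $A(\xi)\psi=\zeta e_0$ with $\operatorname{Re}\zeta=0$. But $\zeta=\langle A\psi,\psi\rangle$ is real, so $\zeta=0$.
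\end{proof}

\subsection{Asymptotic Formulas}
Let $(\xi,\lambda,\psi)$ satisfy (G1)--(G3), and put $\omega=k^{-1+\eps}$. The equation at the origin gives $|d_0|\le2v$, so \eqref{near} holds. For $0<|n|\le R_1$ we use $\psi(n)=-d_n^{-1}\sum_sV_s\psi(n-s)$, and for $|n|>R_1$ we use the bound in (G2). This gives $\psi(n)=O(\omega e^{-\sqrt{|n|}/2})$ for $n\ne0$. Substituting once more, we obtain
\begin{equation}\label{psi}
\psi(n)=-V_n/d_n+O\big(\omega^2e^{-\sqrt{|n|}/4}\big),\qquad n\ne0,
\end{equation}
where the first term is absent for $n\notin S$. For $s\in S$ we have $d_s+d_{-s}=2d_0+2|p_s|^2=O(1)$. Hence
\begin{equation}\label{cancel}
d_s^{-1}=O(\omega),\qquad d_s^{-1}+d_{-s}^{-1}=O(\omega^2).
\end{equation}
Since $V_{-s}=\overline{V_s}$, the equation at the origin now yields
\begin{equation}\label{lam}
\lambda-|\xi|^2=-\sum_{s\in S}|V_s|^2/d_s+O(\omega^2)=O(\omega^2).
\end{equation}

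Let $(\xi',\lambda',\psi')$ be a second triple, with $\lambda'\ge\lambda$ and diagonal entries $d_n'$. Then $\langle\psi,\psi'\rangle=1+o(1)$. Pairing each of the two equations with the other eigenvector and subtracting, we get the identity
\begin{equation}\label{FH}
\lambda-\lambda'=|\xi|^2-|\xi'|^2+2(\xi-\xi')\cdot g,\qquad g=\operatorname{Re}\frac{\sum_np_n\psi(n)\overline{\psi'(n)}}{\langle\psi,\psi'\rangle}.
\end{equation}
By \eqref{psi} the numerator equals $\sum_{s\in S}p_s|V_s|^2/(d_sd_s')+O(\omega^3)$. By \eqref{cancel} the terms with $s$ and $-s$ cancel up to $O(\omega^3)$. Thus $g=O(\omega^3)$.

Taking $\xi'=\xi$ in \eqref{FH} shows that $\xi$ determines $\lambda$, which we denote by $\lambda_\infty(\xi)$. Further, (G3) implies that
\begin{equation}\label{peak}
\text{if $u$ is bounded and $A(\xi)u=0$, then $|u(n)|\le\tfrac12\sup|u|$ for all $n\ne0$.}
\end{equation}
So a bounded solution vanishing at $0$ is zero, and $\xi$ also determines $\psi=\psi_\xi$. Conditions (G1)--(G3) are closed in $(\xi,\lambda,\psi)$, and the vectors allowed by the bound in (G2) form a compact set. Therefore $\G$ is closed, and $\lambda_\infty$ and $\psi_\xi$ are continuous.

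The function $\Psi_\infty=\sum\psi_\xi(n)e^{i(\xi+p_n)\cdot x}$ is smooth and solves $H\Psi_\infty=\lambda_\infty\Psi_\infty$. Its asymptotics and those of $\lambda_\infty$ follow from \eqref{psi} and \eqref{lam}.

\subsection{Isoenergetic Sets}
For two points of $\G$ on the same ray from the origin, \eqref{FH} gives
\begin{equation}\label{ray}
\lambda-\lambda'=(|\xi|^2-|\xi'|^2)(1+O(\lambda^{-1})).
\end{equation}
So a level set of $\lambda_\infty$ meets each ray at most once. It is thus a graph $\kap_\infty(\lambda,\nu)\nu$ over a closed set $\B(\lambda)$. By Lemma \ref{exist} and Corollary \ref{measure}, $\mes\B(\lambda)=2\pi+O(\lambda^{-\eps/2})$. By \eqref{lam}, $\kap_\infty=k+O(k^{-3+2\eps})$. For two points $\kap\nu$ and $\kap'\nu'$ of one level set, \eqref{FH} becomes
\[
(\kap-\kap')(\kap+\kap'+2\nu\cdot g)=-2\kap'(\nu-\nu')\cdot g .
\]
Since $g$ is continuous and $O(\omega^3)$, this proves the assertion about the angular derivative.

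By (G1), the dense set of directions orthogonal to the vectors $p_n$ is excluded. So $\B(\lambda)$ and $\G$ are nowhere dense. They have the Cantor type structure described in \cite{KS}. Indeed, $\G$ is the decreasing intersection of the sets $\mathcal G_n$ formed by the closed dyadic squares of side $2^{-n}$ that meet it, and each $\mathcal G_n$ has finitely many holes in a bounded region. The same holds for $\B(\lambda)$ with arcs in place of squares.

Finally, let $J\subset[\lambda,\infty)$ be a Borel set, where $\lambda\ge\lambda_*$. In polar coordinates $d\xi=\frac12\,d|\xi|^2\,d\nu$. So \eqref{ray} and Fubini's theorem give
\begin{equation}\label{dos}
\mes\lambda_\infty^{-1}(J)=\tfrac12(1+O(\lambda^{-1}))\int_J\mes\B(\lambda')\,d\lambda'=\pi(1+O(\lambda^{-\eps/2}))\mes J .
\end{equation}
Split $[\lambda_*,R^2-1]$ into dyadic intervals and use \eqref{lam}. This gives $\mes\{\xi\in\G:|\xi|<R\}\ge\pi R^2-CR^{2-\eps}$. Statements 2 and 3 of Theorem \ref{main} are proved.

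\section{Proof of Absolute Continuity of the Spectrum}\label{S:ac}
Put $\phi_\xi=\psi_\xi/\|\psi_\xi\|$. Let $m\ne0$, and suppose that $\xi$ and $\xi+p_m$ both lie in $\G$. The vector $u(n)=\phi_{\xi+p_m}(n-m)$ solves $A(\xi)u=0$ at the energy $\lambda_\infty(\xi+p_m)$, and $|u|$ is maximal at $m$. By \eqref{peak}, this energy differs from $\lambda_\infty(\xi)$. Eigenvectors with different eigenvalues are orthogonal, so
\begin{equation}\label{orth}
\sum_n\phi_\xi(n)\overline{\phi_{\xi+p_m}(n-m)}=0 .
\end{equation}

Let $f\in L_2(\G)$ have bounded support, and extend it by zero. The Fourier transform of \eqref{U} is
\[
\widehat{\mathcal Uf}(\zeta)=\sum_nf(\zeta-p_n)\phi_{\zeta-p_n}(n).
\]
By (G2) this series converges absolutely in $L_2$, also after multiplication by $|\zeta|^2$. So $\mathcal Uf$ lies in the domain of $H$, and $H\mathcal Uf=\mathcal U(\lambda_\infty f)$. By Plancherel's theorem and \eqref{orth},
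\[
\|\mathcal Uf\|^2=\sum_m\int f(\xi)\overline{f(\xi+p_m)}\sum_n\phi_\xi(n)\overline{\phi_{\xi+p_m}(n-m)}\,d\xi=\|f\|^2 .
\]
Thus $\mathcal U$ extends to an isometry, and $(H-z)^{-1}\mathcal U=\mathcal U(\lambda_\infty-z)^{-1}$ for all nonreal $z$. Hence its range reduces $H$, and the restriction of $H$ to this range is unitarily equivalent to multiplication by $\lambda_\infty$. Its spectral projection for a bounded Borel set $J$ acts on $F\in C_0^\infty(\R^2)$ by
\[
F\mapsto\frac1{4\pi^2}\int_{\lambda_\infty^{-1}(J)}\big(F,\Psi_\infty(\xi,\cdot)\big)\,\Psi_\infty(\xi,\cdot)\,\frac{d\xi}{\|\psi_\xi\|^2}.
\]
By \eqref{dos}, for $J\subset[\lambda_*,\infty)$ the set $\lambda_\infty^{-1}(J)$ has measure zero exactly when $J$ does. So this part of $H$ is purely absolutely continuous, with spectrum $[\lambda_*,\infty)$. This proves statements 4 and 1 of Theorem \ref{main}.\qed

\section{Appendix. Proof of Lemma \ref{chain}}
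Parametrize the line as $\xi+t\nu$ with $|\nu|=1$. The diagonal entries $q_m(t)$, $m\in\CC$, of $A_\CC$ are monic quadratic polynomials. The set $\{\rho\le\delta\}$ is compact, and its boundary points are zeros of the monic polynomials $\det(A_\CC\pm\delta)$. So it consists of at most $4\,\#\CC\le C\log k$ intervals. Place $t=0$ at the midpoint of one of them. Then $\min_m|q_m(0)|\le v+1$.

Let $W\ge 4v$ be a constant to be fixed below, and put $M_m=\max_{|t|\le R}|q_m(t)|\ge R^2$. Choose $R\in(0,\sqrt W]$ so that $\min_mM_m=W$, and let the minimum be attained at $m_0$. For $|t|\le12R$ we have $|q_m|\le144M_m$. Also
\[
q_{m_0+ls_0}(t)-q_{m_0}(t)=|p_{s_0}|^2\,l\,(l-l_*+O(|t|))
\]
for some real $l_*$. It follows that $|q_m|\ge W$ throughout the disc $|t|\le12R$, unless $l$ is within $C\sqrt W$ of $0$ or $l_*$. These exceptional sites form a set $X\ni m_0$ with $\#X\le C_1\sqrt W$, where $C_1$ does not depend on $W$. If $s_0=0$, take $X=\CC$.

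Put $\theta=1/(40\,\#X)$, and fix $W$ so that $\sqrt W\ge160C_1v$. Then $\theta W\ge4v$. If $t_1,t_2$ are the roots of $q_m$, then $M_m\le(R+|t_1|)(R+|t_2|)$. So if $|t|\le R$ and $|q_m(t)|<\theta M_m$, then for some $i$ we have $|t-t_i|<\sqrt\theta\,(R+|t_i|)$, and hence $|t-t_i|<4\sqrt\theta R$. Over all $m\in X$, such $t$ fill an area of at most $32\pi\theta R^2\,\#X<\pi R^2$. Therefore there is a complex $t_*$ with $|t_*|\le R$ such that
\[
|q_m(t_*)|\ge\theta M_m\qquad\text{for all }m\in X .
\]

For $|t|\le12R$ we have $\|A_{\CC\setminus X}^{-1}\|\le1/v$. So the Schur complement $Z(t)$ of $A_\CC$ on $X$ is holomorphic, and $\|Z-\diag(q_m)\|\le2v$. The matrix $\tilde Z=\diag(M_m^{-1})Z$ has norm at most $145$ in the disc. At $t_*$ its singular values are at least $\theta-2v/W\ge\theta/2$. Since $\#X$ is bounded, the function $f=\det(\tilde Z/145)$ satisfies $|f|\le1$ and $|f(t_*)|\ge c$. For real $t$, the block inversion formula and Cramer's rule give
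\[
1/\rho=\|A_\CC^{-1}\|\le C(1+\|\tilde Z^{-1}\|)\le C/|f| .
\]
Thus $|f|\le C\rho$, and \eqref{cartan} yields
\[
\mes\{t\in[-R,R]:\rho\le\delta\}\le CR\delta^{c_0},
\]
with $c_0\in(0,1]$ depending only on $V$. For small $\delta$ this is less than $2R$. Our interval is centred at $0$, so it lies inside $[-R,R]$ and has length at most $C\delta^{c_0}$.\qed

\section{List of the Main Notations}
\begin{tabular}{ll}
$\Lambda_N$, $Q$, $v$, $\mu$, $d_n$, $A(\xi)$ & Section 2.1\\
$\beta_N$, regular and strongly regular points & Section 2.2\\
$\eta(N)$ & Section 2.3\\
$\Sigma$, $\CC$, $\rho$, $c_0$, $\sigma$ & Section 3.1\\
$N_j$, $R_j$, $\eta_j$, $\nu_t$, $\Theta$ & Section 3.2\\
$\psi_j$, $F_j$, $r_j$, $\delta_j$, $\gamma_j$, $\Theta_j$, $U_j$ & Section 5.2\\
$\G$, $\lambda_\infty$, $\psi_\xi$, $\B(\lambda)$ & Section 6
\end{tabular}

\end{document}
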